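\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\sgn}{sgn}

\title{Positive-fraction partitions in the Ramos dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos conjectured that $k$ hyperplanes can cut any $j$ masses in $\R^d$ into $2^k$ equal parts whenever $dk\ge j(2^k-1)$. Sober\'on and Frick recently found counterexamples. We prove that the conjecture becomes true, for all $d$, $j$ and $k$, if each part is only required to carry a fraction of every mass that is bounded below independently of the masses. For $j\ge2$ we also find the exact threshold when the normals are confined to prescribed subspaces. The guaranteed fraction is $\exp(-O(d^2\log^2d))$ for $j\geq2$, and it is inverse polynomial for two hyperplanes. As an application, we determine how many hyperplanes are needed in the worst case to separate $n$ points in general position in $\R^d$, for all large $n$.
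\end{abstract}

\maketitle

\section{Introduction}

The ham-sandwich theorem bisects $d$ masses in $\R^d$ with one hyperplane. Gr\"unbaum \cite{Gru}, Hadwiger \cite{Had}, Avis \cite{Avis} and Ramos \cite{Ram} asked what several hyperplanes can do, and their question became a standard test for equivariant topology. See \cite{BFHZ2,RS} for its history.

\subsection{What does the Ramos conjecture say?}
A \emph{mass} in $\R^d$ is a Borel probability measure for which every hyperplane is a null set. An arrangement of $k$ hyperplanes has $2^k$ open \emph{orthants}, some of which may be empty. Let $\Delta(j,k)$ be the least $d$ such that, for any $j$ masses in $\R^d$, some arrangement gives every orthant measure $2^{-k}$ in every mass.

Put the masses on disjoint arcs of the moment curve. Each arc has to be cut $2^k-1$ times, and a hyperplane meets the curve at most $d$ times. Hence
\begin{equation}\label{eq:ramos}
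dk\ \ge\ j(2^k-1)
\end{equation}
is necessary \cite{Avis,Ram}. Ramos conjectured that it is also sufficient.

Mani-Levitska, Vre\'cica and \v Zivaljevi\'c \cite{MVZ} proved $\Delta(j,k)\le j+(2^{k-1}-1)2^{\lfloor\log_2j\rfloor}$. There are improvements for special $j$ \cite{BFHZ1,Kli}, but these bounds exceed the value predicted by \eqref{eq:ramos} by a factor of order $k$. In 2026 the conjecture was disproved, by Sober\'on \cite{Sob} for $(d,j,k)=(4,1,4)$ and by Frick \cite{Fri} for $k=2$ and infinitely many $j$.

\subsection{What is left of the conjecture?}
The two obstructions are of different kinds. On the moment curve an orthant is \emph{empty}, whereas the new examples only prevent exact equality. To measure the difference, call the least measure that any of the $j$ masses gives to any orthant the \emph{share} of the arrangement. Put
\[
\gamma(d,j,k):=\inf_{\mu_1,\dots,\mu_j}\ \sup_{H_1,\dots,H_k}\ \text{share}.
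\]
This number is non-decreasing in $d$, as one sees by projecting. The Ramos conjecture predicted that it jumps from $0$ to $2^{-k}$ at the threshold \eqref{eq:ramos}. The published equipartition theorems show that it is positive only in the larger dimensions mentioned above. We determine exactly when it is positive.

\subsection{What is the constrained problem on a sphere?}
Let $V$ be a Euclidean space. A mass on its unit sphere $S(V)$ is a probability measure vanishing on all equators, and arrangements now consist of linear hyperplanes $u_1^\perp,\dots,u_k^\perp$. The map $x\mapsto(x,1)/\|(x,1)\|$ makes the affine problem a special case.

Blagojevi\'c and Crabb \cite{BC} introduced the constraints $u_i\in E(i)$, where $E(i)\subseteq V$ are given subspaces of dimensions $n_i$. They allow these to vary in vector bundles. Over a point, their criterion gives an equipartition if the $j$-th power of the Dickson polynomial
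\[
e_k=\prod_{\alpha\in\mathbb F_2^k\setminus\{0\}}(\alpha_1x_1+\dots+\alpha_kx_k)\in\mathbb F_2[x_1,\dots,x_k]
\]
contains a monomial $x_1^{b_1}\cdots x_k^{b_k}$ with $b_i\le n_i-1$ for all $i$. We treat this constrained problem as well.

\section{Statements of the main results}

Throughout, $C$ denotes an absolute constant and $K=\{1,\dots,k\}$. The first result says that the moment curve is the only obstruction to a positive share.

\begin{theorem}\label{thm:main}
For all positive integers $d,j,k$,
\[
\gamma(d,j,k)>0\quad\Longleftrightarrow\quad dk\ge j(2^k-1).
\]
If this inequality holds and $j\ge2$, then $\gamma(d,j,k)\ge\exp(-C(d\log d)^2)$.
\end{theorem}

For example, there is a constant $c>0$ such that every mass in $\R^4$ can be cut by four hyperplanes into sixteen parts of measure at least $c$. By \cite{Sob} one cannot take $c=1/16$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. For $j\geq2$ it follows from the next theorem, which is proved in Section \ref{sec:constraints}.

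\begin{theorem}\label{thm:hall}
Let $j\ge2$, and let $E(1),\dots,E(k)\subseteq V$ be non-zero subspaces of dimensions $n_1,\dots,n_k\le n$. Consider arrangements with $u_i\in E(i)$ for all $i$.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{eq:hall}
\sum_{i\in S}(n_i-1)\ \ge\ j(2^{|S|}-1)\qquad\text{for every }S\subseteq K.
\end{equation}
Then any $j$ masses on $S(V)$ admit such an arrangement with share at least $\exp(-C(n\log n)^2)$.
\item If \eqref{eq:hall} fails, there are $j$ masses for which every such arrangement has share $0$.
\end{enumerate}
\end{theorem}

The Newton polytope of $e_k^j$ is the convex hull of the permutations of $j(1,2,\dots,2^{k-1})$. Condition \eqref{eq:hall} says that some lattice point $b$ of this polytope has $b_i\le n_i-1$ for all $i$. The criterion of \cite{BC} needs a lattice point with a non-zero coefficient mod $2$. For a positive share, any lattice point will do, and this is also necessary.

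For two hyperplanes, the case of Frick's examples, the loss is only polynomial. The proof is in Section \ref{sec:two}.

\begin{theorem}\label{thm:two}
If $2d\ge3j$, then any $j$ masses in $\R^d$ admit two hyperplanes, each bisecting all the masses, with share at least $\frac1{42}j^{-5/2}$.
\end{theorem}

Finally, let $F(n,d)$ be the least number of hyperplanes that always suffices to separate, pairwise, $n$ points in general position in $\R^d$. Boland and Urrutia \cite{BU} proved
\[
\Big\lceil\frac{n-1}d\Big\rceil\le F(n,d)\le\Big\lceil\frac{n-2^{\lceil\log_2d\rceil}}d\Big\rceil+\lceil\log_2d\rceil,
\]
and that $F(n,d)\ge\lceil n/d\rceil$ for even $d$. In Section \ref{sec:sep} we show that their lower bounds are attained.

\begin{theorem}\label{thm:sep}
For every $d\geq2$ and all sufficiently large $n$, we have $F(n,d)=\lceil(n-1)/d\rceil$ if $d$ is odd, and $F(n,d)=\lceil n/d\rceil$ if $d$ is even.
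\end{theorem}

Several ingredients are borrowed. Gray codes on the moment curve have a long history in this problem \cite{Ram,MVZ,BFHZ1,Kli}. Finding a subsequence with the order type of the moment curve by Ramsey's theorem is classical \cite{CD,Suk}. Our clusters play the role of the sets in the same-type lemma of B\'ar\'any and Valtr \cite{BV}, and they are found by a packing argument in the tradition of Chazelle and Welzl \cite{CW}. Section \ref{sec:two} uses the radial isotropic position of Barthe and Forster \cite{Bar,For}. The main new step is the use of a Nash equilibrium in Section \ref{sec:trees}.

\section{From a partition problem to a combinatorial question: trees and words}

\subsection{The scheme for trees}\label{sec:trees}
A \emph{$K$-tree} is a complete binary tree with $2^k$ leaves whose internal nodes are labelled by $K$, so that every path from the root to a leaf contains each label once. The \emph{load} of a collection of $K$-trees is the vector $b\in\mathbb Z^K$ in which $b_i$ counts the nodes labelled $i$.

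\begin{theorem}\label{thm:trees}
Let $n\ge3$ and $n_i=\dim E(i)\le n$. Suppose that some collection of $j$ $K$-trees has load $b$ with $b_i\le n_i-1$ for all $i$. Then any $j$ masses on $S(V)$ admit an arrangement with $u_i\in E(i)$ and share at least $\exp(-C(n\log n)^2)$.
\end{theorem}

The plan is to attach nested clusters of the $m$-th mass to the nodes of the $m$-th tree. At each node labelled $i$, the $i$-th hyperplane should separate the two children. For this, each cluster must be small as seen by the hyperplanes spanned by the others. Since different trees use the labels in different orders, these requirements are circular. An equilibrium satisfies them all at once.

We use two standard facts about a set system of VC-dimension at most $n$ on a finite probability space.
\begin{itemize}
\item[(P)] A family of sets whose pairwise symmetric differences have measure at least $\delta$ has at most $e(n+1)(2e/\delta)^n$ members \cite{Hau}.
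\item[(N)] Let $0<\varepsilon,\delta\le\frac12$. With probability at least $1-\delta$, an independent sample of size $C\varepsilon^{-1}(n\log\varepsilon^{-1}+\log\delta^{-1})$ meets every set of measure greater than $\varepsilon$ \cite{BEHW}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Passing to subspaces, assume that $\dim E(i)=b_i+1$. Let $\pi_i\colon V\to E(i)$ be the orthogonal projection, and fix a determinant on $E(i)$. From $j(2^k-1)\le k(n-1)$ we get $k=O(\log n)$ and $j2^k\le2kn$.

Let $P_m$ be an independent sample of $N$ points from the $m$-th mass. Almost surely, any $b_i+1$ sample points have linearly independent images under $\pi_i$. Orthants form a family of finite VC-dimension, so their empirical measures converge uniformly as $N\to\infty$. It therefore suffices to prove the theorem for the uniform measures on such sets $P_1,\dots,P_j$, with $N$ large.

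Choose $M=n^{O(1)}$ large enough for (N) with $\varepsilon=1/(2k)$ and $\delta=1/(8kj2^k)$. Put
\[
T=j2^kM,\qquad \eta=\frac1{16\,T^{n+3}},\qquad R=\lfloor e(n+1)(4e/\eta)^n\rfloor .
\]

\smallskip\noindent\emph{The game.}
The players are the non-root nodes of the $j$ trees, and there are at most $2T$ of them. A pure strategy of a node $w$ in the $m$-th tree assigns to each non-empty $A\subseteq P_m$ a partition of $A$ into at most $R$ classes.

Given the strategies, generate random clusters $A_w$ as follows. The root of the $m$-th tree receives $P_m$. If $w$ is a child of $v$, choose a uniform point of $A_v$, and let $A_w$ be the class containing it in the partition of $A_v$ prescribed by $w$. Finally, draw $M$ uniform points from the cluster of each leaf. All choices use fresh randomness.

This gives $T$ random points $x_t$. Let $I_w$ be the set of indices $t$ belonging to leaves at or below $w$. Choosing the class of a uniform point, and then a uniform point of that class, produces a uniform point. Consequently:
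\begin{equation}\label{eq:uniform}
\text{given $A_w$ and $(x_s)_{s\notin I_w}$, each $x_t$ with $t\in I_w$ is uniform on $A_w$.}
\end{equation}

Fix a label $i$ and write $p=b_i$. Let $v_1,\dots,v_p$ be the nodes labelled $i$, and let $v_r^0,v_r^1$ be the children of $v_r$. None of these $2p$ children lies below another. Call the tuples
\[
(v_1^0,\dots,v_p^0,v_r^1),\qquad 1\le r\le p,
\]
\emph{critical}. A \emph{frame} for $w$ is a critical tuple containing $w$, together with an index $t\in I_{w'}$ for each other member $w'$ of the tuple. Every player has at least one and at most $T^n$ frames.

A frame $\Phi$ defines a random linear function $h_\Phi(x)$. It is the determinant with $\pi_ix$ in the position of $w$ and the chosen points $\pi_ix_t$ in the other positions. Say that $h_\Phi$ \emph{separates} two points if it is positive at exactly one of them. The \emph{loss} of $w$ is
\[
L_w=\PP(h_\Phi\text{ separates }y\text{ and }y'),
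\]
where $\Phi$ is a uniformly random frame for $w$, and $y,y'$ are independent uniform points of $A_w$.

\begin{claim}\label{cl:response}
Whatever mixed strategies the other players use, $w$ has a pure strategy with $L_w\le\eta$.
\end{claim}

\begin{proof}
Let $v$ be the parent of $w$. A frame involves no index in $I_w$. Hence the joint law of $(A_v,h_\Phi)$ does not depend on the strategy of $w$, and $h_\Phi$ is conditionally independent of $(A_w,y,y')$ given $A_v$.

For each possible value $A$ of $A_v$, define a pseudometric on $A$ by
\[
\rho_A(x,x')=\PP(h_\Phi\text{ separates }x\text{ and }x'\mid A_v=A).
\]
The sets $\{h:h(x)>0\}$ of linear functions on $E(i)$ form a system of VC-dimension at most $n$. By (P), a maximal $\eta/2$-separated subset of $A$ has at most $R$ points. Assigning each point to a nearest one of them partitions $A$ into at most $R$ classes of $\rho_A$-diameter at most $\eta$. Let $w$ prescribe these partitions.
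\end{proof}

The game is finite, so it has an equilibrium in independent mixed strategies \cite{Nash}. By Claim \ref{cl:response}, at the equilibrium $L_w\le\eta$ holds for \emph{all} players. Run the process with these strategies.

\begin{claim}\label{cl:events}
For large $N$, the following hold simultaneously with positive probability.
\begin{enumerate}
\item[(a)] No frame for a player $w$ separates two points $x_t,x_{t'}$ with $t,t'\in I_w$.
\item[(b)] Every leaf cluster has at least $N(16TR)^{-k}$ points.
\item[(c)] For every leaf, every $i$ and every $u\in E(i)$ that is positive on the $M$ points drawn at the leaf, $u$ is positive on all but a fraction $1/(2k)$ of the cluster.
\item[(d)] The points $x_t$ are distinct.
\end{enumerate}
\end{claim}

\begin{proof}
Compare $x_t$ and $x_{t'}$ with a fresh uniform point of $A_w$. By \eqref{eq:uniform}, the probabilities that $h_\Phi$ separates $x_t$ and $x_{t'}$, summed over all frames for $w$, total at most $2T^nL_w$. Thus (a) fails with probability at most $2T\cdot T^2\cdot2T^n\eta=1/4$.

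For a child $w$ of $v$, the event $|A_w|<|A_v|/(16TR)$ has probability at most $1/(16T)$. So (b) fails with probability at most $1/8$. By (N), so does (c). Given (b), the probability that (d) fails tends to $0$ as $N\to\infty$.
\end{proof}

Fix such an outcome and a label $i$. Let $Y_r$ and $Z_r$ be the convex hulls of the points $\pi_ix_t$ with $t\in I_{v_r^0}$ and with $t\in I_{v_r^1}$, respectively. Changing one entry at a time, (a) and (d) show that
\[
\det(y_1,\dots,y_p,z_r)
\]
has a constant non-zero sign $\sigma_r$ when its entries range over these points. By multilinearity the same holds for all $y_s\in Y_s$ and $z_r\in Z_r$.

We claim that some $u_i\in E(i)$ has sign $\sigma_r$ on $Z_r$ and sign $-\sigma_r$ on $Y_r$, for every $r$. Otherwise the separation theorem gives a relation
\[
\sum_{r=1}^p\sigma_r(\lambda_rz_r-\kappa_ry_r)=0,\qquad y_r\in Y_r,\ z_r\in Z_r,
\]
with non-negative coefficients that are not all zero. Applying $\det(y_1,\dots,y_p,\cdot\,)$ shows that all $\lambda_r$ vanish. The $y_r$ are linearly independent, so all $\kappa_r$ vanish too, a contradiction.

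For the arrangement $u_1^\perp,\dots,u_k^\perp$, the $M$ points of a leaf lie in one open orthant. Two leaves of the same tree are separated by the hyperplane labelling their last common ancestor. Hence the $2^k$ leaves of each tree occupy all the orthants. By (c), at least half of each leaf cluster lies in its orthant. By (b), the share is at least $\frac12(16TR)^{-k}$. Since $\log R=O(n^2\log n)$ and $k=O(\log n)$, the theorem follows.
\end{proof}

\subsection{The scheme for words}
The root label of a tree is used only once. For a single mass this wastes most of a hyperplane, so we need a second scheme.

A word in the alphabet $K$ describes a walk in the cube $\{0,1\}^K$, in which the letter $i$ flips the $i$-th coordinate. Call the word \emph{simple} if the walk repeats no vertex. Call it a \emph{Gray word} if the walk visits every vertex exactly once.

\begin{lemma}\label{lem:ramsey}
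Let $W$ be a simple word of length $\ell$ in which each of the $k$ letters occurs at most $d$ times, and let $M\ge1$. There is $N=N(d,k,M)$ with the following property. Among any $N$ vectors in general position in $\R^{d+1}$ one can find $k$ disjoint $d$-tuples such that the hyperplanes they span have $\ell+1$ open orthants, each containing at least $M$ vectors that are in none of the tuples.
\end{lemma}

\begin{proof}
Order the vectors. By Ramsey's theorem there is a subsequence of length $M(\ell+1)+kd$ on which all increasing $(d+1)$-tuples have determinants of the same sign.

Divide its initial part into $\ell+1$ blocks of $M$ vectors, with single vectors between consecutive blocks. Assign the $r$-th single vector to the $r$-th letter of $W$. Assign the remaining $kd-\ell$ vectors so that each letter receives exactly $d$.

Let $h_i(x)$ be the determinant of the vectors of the letter $i$, in increasing order, followed by $x$. Along the subsequence, $h_i$ changes sign exactly when $x$ passes one of these vectors. The sign vectors of the blocks therefore trace the walk described by $W$, and so they are distinct.
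\end{proof}

\begin{theorem}\label{thm:words}
If there is a Gray word on $k$ letters in which each letter occurs at most $d$ times, then $\gamma(d,1,k)>0$.
\end{theorem}

\begin{proof}
Put $N=N(d,k,1)$ and $c=2^{-k-1}N^{-kd-1}$. Sample $N$ independent points from the mass. Almost surely they are in general position.

Fix $k$ disjoint $d$-tuples of indices and one further index. The further point lies in an orthant of measure less than $c$, for the arrangement spanned by the tuples, with probability at most $2^kc$. There are at most $N^{kd+1}$ choices of indices, so for some sample this never happens. For that sample, Lemma \ref{lem:ramsey} gives an arrangement of share at least $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:hall}}\label{sec:constraints}

Write $b(S)=\sum_{i\in S}b_i$. For an integer-valued supermodular function $g$ on the subsets of $K$ with $g(\emptyset)=0$, let
\[
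B(g)=\{b\in\mathbb Z^K: b(K)=g(K),\ b(S)\ge g(S)\text{ for all }S\subseteq K\}.
\]
We use Edmonds' theorem that $B(g+g')=B(g)+B(g')$; see \cite{Edm} and \cite[Ch.~44 and 46]{Sch}. The functions we need are
\[
f(S)=2^{|S|}-1\qquad\text{and}\qquad g_a(S)=|S\cap\{a\}|+2f(S\setminus\{a\})\quad(a\in K).
\]
They are supermodular, and $g_a(S)$ equals $f(S)$ if $a\in S$ and $2f(S)$ otherwise.

\begin{lemma}\label{lem:loads}
For $j\ge2$, every $b\in B(jf)$ is the load of $j$ $K$-trees.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. A vector in $B(g_a)$ has $a$-th coordinate $1$, and its other coordinates form a vector of $B(2f)$ on $K\setminus\{a\}$. By induction, it is the load of one $K$-tree with root label $a$.

Number the labels so that $b_1\le b_2\le\dots\le b_k$, and write $s=|S|\geq1$.

\smallskip\noindent\emph{The case $j=2$.}
If $b_1=2$, then $b(S)=b(S\cup\{1\})-2\ge4f(S)$ whenever $1\notin S$. Thus $b\in B(2g_1)=B(g_1)+B(g_1)$, and we are done.

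If $b_1\ge3$, we show that $b\in B(g_1+g_2)$. For $S\supseteq\{1,2\}$ the required inequality is $b(S)\ge2f(S)$, which holds. If $S$ contains neither $1$ nor $2$, then
\[
b(S)\ge\frac s{s+2}\,b(S\cup\{1,2\})\ge\frac s{s+2}(2^{s+3}-2)\ge4(2^s-1).
\]
If $S$ contains exactly one of them, we need $b(S)\ge3(2^s-1)$, and we may assume that $1\in S$. When $b_2\le2^s+1$,
\[
b(S)=b(S\cup\{2\})-b_2\ge2^{s+2}-2-(2^s+1)=3(2^s-1).
\]
When $b_2\ge2^s+2$, we have $b(S)\ge3+(s-1)(2^s+2)\ge3(2^s-1)$. Indeed, for $s=1,2,3$ this reads $3\ge3$, $9\ge9$ and $23\ge21$, and for $s\ge4$ it is clear.

\smallskip\noindent\emph{The case $j\ge3$.}
By induction on $j$, it suffices to show that $b\in B(g_1+(j-1)f)$. Only sets $S$ with $1\notin S$ need checking. For these,
\[
b(S)\ge\frac s{s+1}\,j(2^{s+1}-1)\ge\frac43\,j(2^s-1)\ge(j+1)f(S).\qedhere
\]
\end{proof}

\subsection{Proof of Part (1)}
Start from the vector $(n_i-1)_{i\in K}$. Lower coordinates by one for as long as all the inequalities $b(S)\ge jf(S)$ survive. At the end every $i$ lies in a set for which equality holds. By supermodularity, equality also holds for the union of these sets, which is $K$. Hence $b\in B(jf)$. Since $n\geq n_i\ge j+1\ge3$, Lemma \ref{lem:loads} and Theorem \ref{thm:trees} finish the proof.\qed

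\subsection{Proof of Part (2)}
Choose a generic basis $a_0,\dots,a_d$ of $V$, so that for each $i$ the projections of $a_0,\dots,a_{n_i-1}$ form a basis of $E(i)$. Put $\xi(t)=\sum_rt^ra_r$.

For small $\tau>0$ and every non-zero $u\in E(i)$, the polynomial $\langle u,\xi(t)\rangle$ has at most $n_i-1$ zeros in $[0,\tau]$. Otherwise, compactness and Rolle's theorem would give a unit vector of $E(i)$ orthogonal to $a_0,\dots,a_{n_i-1}$.

Take the images under $\xi/\|\xi\|$ of the uniform measures on $j$ disjoint subintervals of $[0,\tau]$. If an arrangement has positive share, then the polynomials indexed by $S$ show all $2^{|S|}$ sign patterns on each subinterval. Together they have at least $j(2^{|S|}-1)$ zeros, which gives \eqref{eq:hall}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The necessity of \eqref{eq:ramos} is the moment curve argument from the introduction. For $j\ge2$, apply Theorem \ref{thm:hall} with $E(i)=\R^{d+1}$. Since $(2^s-1)/s$ increases with $s$, condition \eqref{eq:hall} reduces to \eqref{eq:ramos}.

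For $j=1$, combine Theorem \ref{thm:words} with the following lemma. It is the non-cyclic counterpart of the balanced Gray codes of Bakos and of Bhat and Savage \cite{BS}. We make no claim of novelty for it, and include a proof for completeness.

\begin{lemma}\label{lem:gray}
For every $k$ there is a Gray word on $k$ letters in which no letter occurs more than $d=\lceil(2^k-1)/k\rceil$ times.
\end{lemma}

\begin{proof}
\emph{Small $k$.}
For $k\le3$ take $1$, $121$ and $1232123$. Suppose that $\alpha\,w_1\cdots w_t\,\beta$ is a Gray word and $z$ is a new letter. With bars denoting reversal,
\[
\bar\alpha\,z\,\alpha\ w_1\,z\,w_2\,z\cdots z\,w_t\ \beta\,z\,\bar\beta
\]
is again a Gray word. It covers two copies of the old path by a U-turn, a zigzag and another U-turn. The letter $z$ occurs $t+1$ times. The count of an old letter is doubled and then reduced by its count in the window $w_1\cdots w_t$.

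Starting from $1232123$, use in turn the windows in positions $2$--$4$, $1$--$6$ and $7$--$16$. The first two steps give
\[
141243421234321\qquad\text{and}\qquad5154515254534212343215123432124.
\]
The letter counts after the three steps are $(4,4,3,4)$, $(6,7,5,6,7)$ and $(11,11,9,10,11,11)$. This settles $k=4,5,6$.

\smallskip\noindent\emph{The case $k\ge7$.}
If $U,U'$ are Gray words and $r$ is a new letter, then $UrU'$ is a Gray word. So reading the labels of a tree from left to right gives a Gray word whose letter counts are its load.

Write $K=L\sqcup\{a,b,c,r\}$. For each $x\in\{a,b,c,r\}$ let $U_x,U_x'$ be Gray words on $L\cup\{x\}$, containing $x$ a total of $t_x$ times. If $t_a$ is odd, then
\begin{equation}\label{eq:word}
(U_b\,r\,U_b')\ c\ U_r\ b\ (U_a\,r\,U_a')\ c\ U_r'\ b\ (U_c\,r\,U_c')
\end{equation}
is a Gray word on $K$. Indeed, for a suitable starting vertex, its five blocks cover the faces on which the coordinates $(a,b,c)$ equal
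\[
(0,*,0),\quad(0,0,1),\quad(*,1,1),\quad(1,1,0),\quad(1,0,*).
\]
In \eqref{eq:word} the letters $a,b,c,r$ occur $t_a$, $t_b+2$, $t_c+2$ and $t_r+3$ times.

Put $h=2^{k-3}$. For $k=7$, where $d=19$, take $t_a=15$ and $t_b=t_c=t_r=16$. For $k\ge8$, where $d\le h$, take $t_b=t_c=d-2$ and $t_r=d-3$, and let $t_a$ be the odd one of $d-1$ and $d$. In all cases
\[
\frac{2h-2}{k-3}\le t_x\le h.
\]

The pair $U_x,U_x'$ has $2h-2$ letters. Deal the remaining $2h-2-t_x$ occurrences to the letters of $L$ in cyclic order, continuing the cycle from one pair to the next. Within each pair, the counts on $L$ then differ by at most one, are at most $t_x$, and have sum at least $h-2=2f(L)$.

Among integer vectors with a given sum, one with entries differing by at most one maximizes the sum of the $s$ smallest entries. Compare with $(2,4,\dots,2^{|L|})$, with any surplus added to its last entry. This shows that any $s\le|L|$ of the counts sum to at least $2(2^s-1)$. So the count vector lies in $B(2f)$ on $L\cup\{x\}$, and Lemma \ref{lem:loads} supplies $U_x$ and $U_x'$.

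The letters $a,b,c,r$ occur at most $d$ times each, and the total counts on $L$ differ by at most one. It remains to check that the latter sum to at most $(k-4)d$. For $k=7$ their sum is $127-70=3\cdot19$. For $k\ge8$ it is $2^k-1-4d$ if $d$ is odd, and $2^k-4d$ if $d$ is even. This suffices, because $kd\ge2^k-1$, and $kd\ge2^k$ when $d$ is even.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

We may assume that $d=\lceil3j/2\rceil$. Put $n=d+1$, so that $3\le n\le3j$, and regard the masses $\mu_m$ as measures on $S(\R^n)$.

First we recall why a mass $\mu$ has a radial isotropic position \cite{Bar,For}. Choose $\delta>0$ such that $\mu\{|\langle x,e\rangle|<\delta\}\le1/(2n)$ for all unit vectors $e$. If $T\in\mathrm{SL}_n(\R)$ has large norm $\sigma$, then
\[
\int\log\|Tx\|\,d\mu\ \ge\ \Big(1-\frac1{2n}\Big)\log(\delta\sigma)-\frac{n-1}{2n}\log\sigma,
\]
and this tends to infinity with $\sigma$. So the integral has a minimum on $\mathrm{SL}_n(\R)$. At a minimizer, the first-order condition says that $y(x)=Tx/\|Tx\|$ satisfies $\int\langle y,e\rangle^2d\mu=1/n$ for all unit $e$.

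Let $T_m$ and $y_m$ be obtained in this way from $\mu_m$. For $u\in S(\R^n)$ put
\[
s_u(x)=\sgn\langle u,x\rangle,\qquad G_m(u)=\int s_u\,y_m\,d\mu_m .
\]
The map $G_m$ is continuous and odd. If $e$ is the unit vector along $(T_m^{-1})^{\mathsf T}u$, then
\begin{equation}\label{eq:large}
\|G_m(u)\|\ge\langle G_m(u),e\rangle=\int|\langle y_m,e\rangle|\,d\mu_m\ge\frac1n.
\end{equation}

Split $\{1,\dots,j\}$ into sets $A$ and $B$ of size at most $d-j=\lceil j/2\rceil$. Choose independent uniform unit vectors $z_1,\dots,z_j$. By the Borsuk--Ulam theorem, there is a unit vector $u$ such that $u^\perp$ bisects all the masses and $\langle z_m,G_m(u)\rangle=0$ for $m\in A$. Take the lexicographically least solution, so that $u$ is a Borel function of $(z_m)_{m\in A}$. Define $v$ in the same way from $B$.

For a fixed $w\ne0$ we have $\PP(|\langle z_m,w\rangle|\le t\|w\|)\le t\sqrt n$. Take $t=1/(2j\sqrt n)$. The vector $z_m$ is independent of $v$ if $m\in A$, and of $u$ if $m\in B$. By \eqref{eq:large}, with probability at least $1/2$,
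\[
|\langle z_m,G_m(u)\pm G_m(v)\rangle|>t/n\qquad\text{for all $m$ and both signs.}
\]
On the other hand,
\[
\|G_m(u)-G_m(v)\|\le2\mu_m\{s_u\ne s_v\},\qquad\|G_m(u)+G_m(v)\|\le2\mu_m\{s_u=s_v\}.
\]
Both hyperplanes bisect $\mu_m$, so opposite quadrants have equal measure. Every quadrant therefore has measure at least
\[
\frac t{4n}=\frac1{8jn^{3/2}}\ge\frac1{42\,j^{5/2}}.\qed
\]

\section{Proof of Theorem \ref{thm:sep}}\label{sec:sep}

Let $\varepsilon=1$ for odd $d$ and $\varepsilon=0$ for even $d$. In view of \cite{BU}, we must show that $\lceil(n-\varepsilon)/d\rceil$ hyperplanes suffice. Repeated ham-sandwich cuts are efficient once there are many pieces. The difficulty is to start without loss.

\begin{claim}\label{cl:walk}
For some $q\geq1$ there is a simple word on $q$ letters, of length $dq+\varepsilon-1$, in which each letter occurs at most $d$ times.
\end{claim}

\begin{proof}
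Let $m=2d+2$, and take the $d$-subsets of $\{1,\dots,m\}$ as letters. Let $W_t$ list the letters containing $t$. Order them so that the last letter of $W_t$ does not contain $t+1$, and the first letter of $W_1$ does not contain $m$. Each letter occurs $d$ times in $W=W_1\cdots W_m$.

A repeated vertex corresponds to a non-empty subword of consecutive letters in which every letter occurs an even number of times. Suppose that such a subword begins in $W_t$ and ends in $W_{t'}$. Clearly $t'\ne t$. Also $t'\ne t+1$, since the last letter of $W_t$ would then occur once.

For $t'\ge t+2$, there is a $d$-set avoiding $t$ and $t'$ with an odd number of elements between them, unless $d$ is even and $(t,t')=(1,m)$. Such a letter occurs an odd number of times in the subword, which is impossible.

In the exceptional case, the omitted prefix of $W_1$ and the omitted suffix of $W_m$ must consist of the same letters. By the choice of the first letter, both are empty. Thus $W$ is simple for odd $d$. For even $d$ it becomes simple when its last letter is deleted.
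\end{proof}

Apply Lemma \ref{lem:ramsey} to this word, with $M=2^d$, and perturb the hyperplanes so that they miss the points. For large $n$, these $q$ hyperplanes divide the points into at least $dq+\varepsilon$ classes, at least $d$ of which have $2^d$ or more points.

Now repeat the following step: with one new hyperplane, halve each of the $d$ largest classes as evenly as possible. This can be done by the ham-sandwich theorem for sets in general position \cite[Cor.~3.1.3]{Mat}, followed by a small perturbation. We ignore any other classes that the hyperplane happens to cut.

Let $s\geq2$ be the largest size of a class, and call a class \emph{large} if its size is at least $\lceil s/2\rceil$.
\begin{itemize}
\item Suppose that fewer than $d$ classes are large. After the step, the larger half of each of them is large, and so is the smaller half of a largest one. The number of large classes increases.
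\item Suppose that at least $d$ classes are large. After the step, no class exceeds the former $d$-th largest size. So the $d$ larger halves are large.
\end{itemize}
Hence, from the $d$-th step onwards, there are at least $d$ large classes. During the earlier steps the $d$-th largest size is at least $2$, because it starts at $2^d$ or more and at worst halves each time.

It follows that, while $s\ge3$, each step splits $d$ classes. When $s=2$, a step either splits $d$ classes or finishes the separation. After $k\ge q$ hyperplanes, therefore, either all points are separated or there are at least $dk+\varepsilon$ classes. Taking $k=\lceil(n-\varepsilon)/d\rceil$ completes the proof.\qed

\section{Concluding remarks}

Theorem \ref{thm:trees} uses only that $u^\perp$ is a null set for non-zero $u\in E(i)$. So Theorem \ref{thm:hall}(1) applies to any finite-dimensional spaces of measurable functions whose non-zero members vanish only on null sets. This includes the partitions by polynomials of different degrees and by spherical caps considered in \cite{BC}, over a point.

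Our results give no new value of $\Delta(j,k)$, and they do not cover mass assignments on non-trivial bundles. The constants are probably far from optimal. For $j=1$ the bound is of tower type, although Theorem \ref{thm:trees}, applied to a single tree, gives the bound $\exp(-C(d\log d)^2)$ once $k\geq2$, $d\ge2$ and $(k-1)d\ge2^k-2$. We do not know whether, under \eqref{eq:ramos}, the number $\gamma(d,j,k)$ can be bounded below in terms of $k$ alone.

\end{document}
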